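\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\renewcommand\S{\mathcal S}
\newcommand\C{\mathcal C}
\newcommand\W{\mathcal W}
\newcommand\PP{\mathcal P}
\newcommand\hp{\hat{\pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A parity argument for the periodic patterns of signed shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Archer and Elizalde proved that, for a signed shift other than a reverse shift, a permutation is the pattern of a periodic orbit exactly when its associated cycle can be cut into monotone blocks with the prescribed directions. We give a short, self-contained proof of this theorem. We first arrange that the number of entries in decreasing blocks is zero or odd, and then follow one pair of points once around the cycle. This replaces the analysis of primitive words and their powers on which the earlier arguments rest.
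\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The relative order of the points in an orbit of a one-dimensional map is recorded by a permutation, and it is natural to ask which permutations occur. This question was answered for shifts by Elizalde~\cite{Eli}, and it has been studied for signed shifts, a family that also contains the tent map, by Amig\'o~\cite{Ami} and by Elizalde and Moore~\cite{EM}, among others. For periodic orbits of signed shifts, the answer is the main theorem of Archer and Elizalde~\cite[Theorem~2.1]{AE}, stated below as Theorem~\ref{thm:main}.

The substantial half of the theorem is the construction of an orbit from a cycle that has been cut into monotone blocks. The natural candidate is the word listing the blocks that the cycle visits, as in kneading theory~\cite{MT} and in the bijection of Gessel and Reutenauer~\cite{GR}. The difficulty is that the period of this word may be too small.

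The earlier arguments that we know of start by determining all the ways in which this can happen. Archer and Elizalde write the word as a power $q^m$ of a primitive word, and go through cases depending on $m$ and on the parity of the number of letters of $q$ that come from decreasing blocks. Only certain squares survive, and these are removed by moving a cut. A separate lemma shows that the shifts of the word are correctly ordered. Archer and Lauderdale~\cite{AL} treat the powers along the same lines. The restriction to squares is also part of Steinhardt's extension~\cite{Ste} of the Gessel--Reutenauer bijection, where it is obtained by grouping the points that have the same word into packets and finding the cycles through each packet; see also~\cite{GRR}, and~\cite{DE} for a recent application.

The proof in this paper needs no such classification. We choose the blocks beforehand so that the number $N$ of entries in decreasing blocks is zero or odd (Lemma~\ref{lem:weight}). We then observe that two points whose words are equal, or are in the wrong order, would stay in a common block forever and would trade sides exactly $N$ times in one trip around the cycle. This forces $N$ to be even and positive (Lemma~\ref{lem:order}). The period and the order of the orbit are thus obtained in a single step.

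Two ideas are borrowed. Moving a cut by one position comes from~\cite{AE}. For the tent map, the choice of a word with an odd number of ones goes back to Weiss and Rogers~\cite{WR}; it also appears in~\cite[Theorem~3.4]{AE}, where it is justified by the classification above. In dynamical terms, it is the choice of an orientation-reversing orbit, a familiar notion for continuous interval maps~\cite{MN}. Our contribution is to make this choice at the outset for a general signature, and to show that the rest of the proof then reduces to following one pair of points. No result from these papers is assumed.

The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:reverse} is a supplement on the reverse shift, which the theorem excludes.

\subsection{Periodic patterns}

Write $[n]=\{1,\dots,n\}$, and let $\S_n$ be the set of permutations of $[n]$. Let $f$ be a map from a linearly ordered set to itself, and let $s$ be a point of least period $n$ under $f$. The {\em periodic pattern} of $f$ at $s$ is the permutation $\pi=\pi_1\dots\pi_n\in\S_n$ whose entries are in the same relative order as $s,f(s),\dots,f^{n-1}(s)$. We write $\PP(f)$ for the set of all periodic patterns of $f$.

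To each $\pi\in\S_n$ we associate the $n$-cycle $\hp=(\pi_1,\pi_2,\dots,\pi_n)$, which maps $\pi_i$ to $\pi_{i+1}$ for $i<n$ and maps $\pi_n$ to $\pi_1$.

\subsection{Signed shifts}

Fix $k\ge2$ and a signature $\sigma=\sigma_0\dots\sigma_{k-1}\in\{+,-\}^k$. Let $\W_k$ be the set of infinite words with letters in $\{0,\dots,k-1\}$. Two distinct words are compared at the first position where they differ. The word with the smaller letter there comes first if their common prefix has an even number of letters $t$ with $\sigma_t=-$, and it comes last otherwise. This defines a linear order $\prec$ on $\W_k$. The {\em signed shift} $\Sigma_\sigma$ is the map on $(\W_k,\prec)$ that deletes the first letter of a word. For $\sigma=-^k$ it is called the {\em reverse shift}.

We will use only two properties of $\prec$, both immediate from the definition.
\begin{itemize}
\item[(A)] If the first letter of $u$ is smaller than the first letter of $v$, then $u\prec v$.
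\item[(B)] On the set of words that begin with $t$, the map $\Sigma_\sigma$ is strictly increasing if $\sigma_t=+$, and strictly decreasing if $\sigma_t=-$.
\end{itemize}

\subsection{Segmentations and the $\sigma$-class}

A {\em $\sigma$-segmentation} of $\tau\in\S_n$ is a partition of $[n]$ into possibly empty intervals $B_0,\dots,B_{k-1}$, listed from left to right, such that $\tau$ is increasing on $B_t$ when $\sigma_t=+$ and decreasing on $B_t$ when $\sigma_t=-$. We call $B_t$ a {\em positive} or a {\em negative block} according to the sign $\sigma_t$. The {\em weight} of the segmentation is the total number of elements in its negative blocks.

The permutations that have a $\sigma$-segmentation form the {\em $\sigma$-class}, and $\C^\sigma$ denotes the set of those that consist of a single cycle.

\section{Characterization of the periodic patterns}\label{sec:main}

Our goal is to prove the following theorem.

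\begin{theorem}[Archer and Elizalde~\cite{AE}]\label{thm:main}
Let $\sigma\in\{+,-\}^k$ with $\sigma\neq-^k$, and let $\pi\in\S_n$. Then $\pi\in\PP(\Sigma_\sigma)$ if and only if $\hp\in\C^\sigma$.
\end{theorem}

The forward direction holds for every signature, and is proved as in~\cite{AE}.

\begin{lemma}\label{lem:forward}
If $\pi\in\PP(\Sigma_\sigma)$, then $\hp\in\C^\sigma$.
\end{lemma}

\begin{proof}
Let $w_1\prec\dots\prec w_n$ be the words in a periodic orbit with pattern $\pi$, so that $\Sigma_\sigma(w_x)=w_{\hp(x)}$ for all $x\in[n]$. Let $B_t$ be the set of $x$ such that $w_x$ begins with $t$. By~(A), these sets are intervals listed from left to right. By~(B), they form a $\sigma$-segmentation of the cycle $\hp$.
\end{proof}

The backward direction takes two lemmas. The first one selects the segmentation.

\begin{lemma}\label{lem:weight}
If $\sigma\neq-^k$, then every $\tau\in\C^\sigma$ has a $\sigma$-segmentation whose weight is zero or odd.
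\end{lemma}

\begin{proof}
It is enough to show that a nonzero weight can be changed by one. Given a segmentation of nonzero weight, choose a positive block $P$ (possibly empty) and a nonempty negative block $Q$ that are as close as possible in the list $B_0,\dots,B_{k-1}$. By this choice, every block between them is empty. Let $b$ be the endpoint of $Q$ on the side of $P$.

If $P$ is empty, move $b$ to $P$. Otherwise, let $a$ be the element of $P$ adjacent to $b$. Move $b$ to $P$ if $\tau$ is increasing on $\{a,b\}$, and move $a$ to $Q$ if it is decreasing. The blocks are still intervals in the right order, and the only new pair of consecutive elements within a block, if any, is $\{a,b\}$. So we again have a $\sigma$-segmentation, and its weight has changed by one.
\end{proof}

Given a $\sigma$-segmentation of $\tau$, the {\em itinerary} of $x\in[n]$ is the word $I(x)\in\W_k$ that lists the indices of the blocks containing $x,\tau(x),\tau^2(x),\dots$. Note that
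\begin{equation}\label{eq:shift}
\Sigma_\sigma(I(x))=I(\tau(x)).
\end{equation}

\begin{lemma}\label{lem:order}
Let $\tau$ be an $n$-cycle with a $\sigma$-segmentation whose weight $N$ is zero or odd. Then $I(1)\prec I(2)\prec\dots\prec I(n)$.
\end{lemma}

\begin{proof}
Call a pair $\{x,y\}$ {\em bad} if $x<y$ but $I(x)\succeq I(y)$. By~(A), the two elements of a bad pair lie in the same block. If this block is positive, then (B) and Equation~\eqref{eq:shift} give $\tau(x)<\tau(y)$ and $I(\tau(x))\succeq I(\tau(y))$. If it is negative, they give $\tau(x)>\tau(y)$ and $I(\tau(x))\preceq I(\tau(y))$. In both cases $\{\tau(x),\tau(y)\}$ is bad as well.

Suppose now that there is a bad pair $\{x,y\}$ with $x<y$, and let $x_j=\tau^j(x)$ and $y_j=\tau^j(y)$. Then $x_j$ and $y_j$ share a block for every $j$, so their relative order is reversed at the next step precisely when $x_j$ is in a negative block. Since $x_0,\dots,x_{n-1}$ are the $n$ elements of $[n]$, there are exactly $N$ reversals in the first $n$ steps. This number is even because $(x_n,y_n)=(x_0,y_0)$. It is nonzero because $x_0<y_0$, whereas $x_j>y_j$ when $x_j=n$. This contradicts the hypothesis on $N$, so no pair is bad.
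\end{proof}

The theorem follows at once from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:forward}. For the other, suppose that $\hp\in\C^\sigma$, take a $\sigma$-segmentation of $\hp$ as in Lemma~\ref{lem:weight}, and let $s=I(\pi_1)$. By Equation~\eqref{eq:shift}, successive applications of $\Sigma_\sigma$ take $s$ through $I(\pi_1),I(\pi_2),\dots,I(\pi_n)$ and back to $s$. By Lemma~\ref{lem:order}, these $n$ words are distinct and in the same relative order as $\pi_1,\dots,\pi_n$. Hence $s$ has least period $n$ and periodic pattern $\pi$.
\end{proof}

For example, take $\sigma=+-$ and $\pi=135246$, so that $\hp=345621$ in one-line notation. The segmentation $3456\,|\,21$ has weight $2$, and it fails because $I(1)=I(2)=(001)^\infty$. The move in Lemma~\ref{lem:weight}, with $a=4$ and $b=5$, turns it into $345\,|\,621$, which has weight $3$. The itineraries are now
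$$(001011)^\infty\prec(011001)^\infty\prec(010110)^\infty\prec(110010)^\infty\prec(101100)^\infty\prec(100101)^\infty,$$
and the periodic pattern at the first of them is $\pi$.

\section{The reverse shift}\label{sec:reverse}

When $\sigma=-^k$, every segmentation has weight $n$, so Lemma~\ref{lem:order} applies directly if $n$ is odd. A closer look at a bad pair recovers the full companion result \cite[Proposition~2.6]{AE}.

\begin{proposition}
Let $\sigma=-^k$, and let $\pi\in\S_n$ with $n\not\equiv2\pmod4$. Then $\pi\in\PP(\Sigma_\sigma)$ if and only if $\hp\in\C^\sigma$.
\end{proposition}

\begin{proof}
As in the proof of Theorem~\ref{thm:main}, it suffices to show that a $\sigma$-segmentation of $\tau=\hp$ has no bad pair. Suppose that $\{x,y\}$ is bad. The first paragraph of the proof of Lemma~\ref{lem:order} does not use the weight, so $\tau^j(x)$ and $\tau^j(y)$ share a block for every $j$. A strictly monotone integer-valued map on an interval of integers cannot decrease distances. Thus $|\tau^j(x)-\tau^j(y)|$ is nondecreasing in $j$ and, being periodic, it is a constant $d$.

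Write $y=\tau^r(x)$ with $0<r<n$. Then $|\tau^r(z)-z|=d$ for all $z\in[n]$. Taking $z=1$ and $z=\tau^{-r}(1)$, we get $\tau^r(1)=1+d=\tau^{-r}(1)$, and so $n=2r$. It follows that $\tau^r$ interchanges $x$ and $y$. Since every step reverses their order, $r$ is odd, which gives the contradiction $n\equiv2\pmod4$.
\end{proof}

\end{document}
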